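\documentclass[journal,onecolumn,11pt]{IEEEtran}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\Pb}{\mathcal{P}}
\newcommand{\Ex}{\mathcal{E}}
\newcommand{\eop}{\hspace{\fill}$\blacksquare$\par\medskip}

\begin{document}
\title{The Minimal Outage Probability of Wireless Powered Cooperative Networks with Spatially Random Relays}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines how reliable a cooperative network can be when its randomly located half-duplex relays are powered only by the signals they receive. Particular decode-and-forward strategies were known to reach full diversity when the path loss exponent $\alpha$ is two and the destination is far from the relays. We remove both assumptions and minimize the outage probability over all protocols. With $N\geq2$ relays the minimum is $(\mathcal{K}+o(1))\epsilon^{N+1}(\ln\frac1\epsilon)^m$ as $\epsilon=(2^R-1)/SNR\to0$, uniformly in the rate $R$, where $m$ is the number of connected components of the graph of inter-relay links. For $N=1$ the same holds at bounded rates. The constant $\mathcal{K}$ is identified for every graph, and has a closed form when there are no inter-relay links. A logarithmic loss is therefore unavoidable, but inter-relay links can reduce its power from $N$ to one. For Poisson relays in the whole plane, without inter-relay links, the negative logarithm of the minimal outage probability is of order $SNR^{4/(3\alpha-4)}$ for $2<\alpha\leq4$, and is asymptotic to an explicit multiple of $SNR^{1/(\alpha-2)}$ for $\alpha>4$. Both orders are smaller than the one attained with self-powered relays.
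\end{abstract}

\section{Introduction}
A relay with no energy supply can still help a source if it draws its power from the source's signal. This is one use of simultaneous wireless information and power transfer (SWIPT) \cite{Varshney}, usually implemented with the power splitting receiver of \cite{Zhou,Nasir}. A fade on the first hop then weakens the second hop as well, and it is natural to ask how much reliability this coupling costs.

Ding, Krikidis, Sharif and Poor \cite{DKSP} studied the question for spatially random decode-and-forward (DF) relays. They assumed a path loss exponent $\alpha=2$ and relays much closer to the source than to the destination. They showed that a randomly chosen relay has an outage probability of order $\ln SNR/SNR^2$, where SNR is the signal to noise ratio, and that distributed beamforming with $N$ relays has diversity gain $N+1$. They conjectured from simulations that the diversity results hold for $\alpha>2$, and left general topologies and amplify-and-forward (AF) relaying open.

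Related work has analyzed other specific protocols. A scheduling rule for $M$ users and no direct link has an outage probability of order $(\ln SNR/SNR)^M$ \cite{DingPoor}. Direct links are treated in \cite{Do,LiuYe}, power splitting at several relays is optimized in \cite{Liu}, and relays with storage are considered in \cite{Krikidis}. For self-powered relays, the diversity-multiplexing tradeoff of half-duplex relaying is studied in \cite{Pawar}, and selection from a Poisson process in the whole plane has infinite diversity gain \cite{Dang}. We are not aware of an earlier lower bound on the outage probability that holds for every SWIPT protocol and captures the logarithmic loss.

Our results cover two scenarios. {\it In the first}, there are $N$ relays in a bounded region, and both $\alpha$ and the geometry are arbitrary. We obtain the exact leading term for each strategy of \cite{DKSP}, which settles the conjecture. The main result, Theorem \ref{thm:main}, gives the leading term, including its constant, of the smallest outage probability that any protocol can achieve. For $N\geq2$ it holds uniformly in the rate. The key step is to show that, on the channel realizations that matter, the outage event is decided by the largest energy that the network can carry to the destination.

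{\it In the second}, the relays form a Poisson process in the whole plane. We find the optimal order of the outage exponent for every $\alpha>2$, and its constant for $\alpha>4$. The behavior changes at $\alpha=4$. Above this value DF is asymptotically optimal, and below it AF attains an order that DF cannot.

The proofs use several known ideas. Passing energy between nodes is the energy cooperation of \cite{Gurakan}, and building up an energy reserve before transmitting comes from \cite{Ozel}. We also use the constant gap results of \cite{ADT,NNC} and the alternating relays of \cite{Rankov}. The converse for $\alpha\leq4$ adapts the idea of Niesen and Diggavi \cite{Niesen} that relays with weak observations cannot be strongly correlated.

Section \ref{sec:finite} treats $N$ relays and Section \ref{sec:plane} treats the plane. Section \ref{sec:num} evaluates the formulas, and Section \ref{sec:con} concludes. The proofs are in the appendix.

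\section{Cooperative Networks with $N$ Energy Harvesting Relays}\label{sec:finite}
The source is at the origin and the destination is at distance $d$. Relay $i$, $1\leq i\leq N$, is at distance $d_i$ from the source and $c_i$ from the destination. The relay positions may have any joint law with bounded support. This includes a Poisson process in a disc conditioned on $N$, as in \cite{DKSP}. For $\alpha>0$, the quasi-static channel coefficients are
\begin{equation}
a_0=\frac{h_d}{\sqrt{1+d^\alpha}},\qquad a_i=\frac{h_i}{\sqrt{1+d_i^\alpha}},\qquad b_i=\frac{g_i}{\sqrt{1+c_i^\alpha}},
\end{equation}
where $h_d,h_i,g_i$ are independent $\mathcal{CN}(0,1)$ variables. We write
\[
x_0=|a_0|^2,\quad x_i=|a_i|^2,\quad y_i=|b_i|^2,\quad L_0=1+d^\alpha,\quad L_i=(1+d_i^\alpha)(1+c_i^\alpha).
\]

The inter-relay links form a fixed undirected graph on the relays. Its connected components are called {\it clusters}, and $m$ denotes their number. The coefficient $f_{ij}$ from relay $j$ to relay $i$ is zero unless $\{i,j\}$ is an edge. The variables $h_d,h_i,g_i$ are independent of the positions and of $\mathbf{F}=(f_{ij})$. Let $\eta\in(0,1]$ be the harvesting efficiency, and let $\phi$ be the minimum of $1$ and of all $|f_{ij}|^2$ on edges. We assume that
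\begin{equation}\label{eq:F}
\Ex\{(\ln(1/\phi))^N\}<\infty,\qquad \Pb(\eta\|\mathbf{F}\|^2<1)>0,
\end{equation}
where $\|\cdot\|$ is the operator norm for matrices. These conditions hold for Rayleigh links, reciprocal or not, and for Rayleigh links conditioned on $\eta\|\mathbf{F}\|^2<1$. They hold trivially for the graph with no edges, which is the setting of \cite{DKSP} and has $m=N$.

A protocol uses the channel $n$ times, and all nodes know all coefficients. The source sends $X_{0,t}$ with $\sum_t|X_{0,t}|^2\leq nP$. The destination observes
\[
Y_t=a_0X_{0,t}+\sum_ib_iX_{i,t}+Z_t .
\]
At each time, relay $i$ either transmits $X_{i,t}$ or listens, in which case $X_{i,t}=0$. A listening relay with incoming signal $V_{i,t}=a_iX_{0,t}+\sum_jf_{ij}X_{j,t}$ chooses $\theta\in[0,1]$, observes $\sqrt{1-\theta}\,V_{i,t}+Z_{i,t}$, and stores the energy $\eta\theta|V_{i,t}|^2$. All noises are independent $\mathcal{CN}(0,1)$ variables. The mode, the splitting coefficient and the symbol of a relay may be arbitrary functions of its past observations. Batteries start empty and have unlimited size, and there is no peak power limit. A block counts as an error if the destination decodes wrongly, or if some relay at some time has spent more than it has stored.

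Let $C$ be the supremum of the rates, in bits per channel use, that are achievable with vanishing error probability for the given coefficients. The minimal outage probability and the normalized threshold at rate $R$ are
\begin{equation}
\Pb^*=\Pb(C<R),\qquad \epsilon=\frac{2^R-1}{P}.
\end{equation}
We only ever bound $\{C<R\}$ between measurable events, so $\Pb^*$ may be read as an inner or an outer probability. Throughout, $\log$ has base two, $u\lesssim v$ means that $u/v$ is bounded above by a constant, and $u\asymp v$ means $u\lesssim v\lesssim u$.

\subsection{Relay selection and distributed beamforming}
The strategies of \cite{DKSP} use two equal slots. For a fair comparison, we give the source power $2P$ in the first slot. If a set $\mathcal{S}$ of relays is used, their outage event is
\begin{equation}\label{eq:old}
x_0+\eta\sum_{i\in\mathcal{S}}y_i(x_i-\tilde\epsilon)^+<\tilde\epsilon,\qquad \tilde\epsilon=\frac{2^{2R}-1}{2P}.
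\end{equation}
Random and distance based selection have $|\mathcal{S}|=1$, and distributed beamforming has $|\mathcal{S}|=N$.

\begin{theorem}\label{thm:old}
Let $\mathcal{S}$ consist of $k$ relays chosen independently of the fading. For every $\alpha$ and every geometry, as $\tilde\epsilon\to0$ the probability of \eqref{eq:old} is asymptotic to
\begin{equation}\label{eq:oldasy}
\frac{L_0\,\Ex\{\prod_{i\in\mathcal{S}}L_i\}}{\eta^k(k+1)!}\;\tilde\epsilon^{\,k+1}\Big(\ln\frac1{\tilde\epsilon}\Big)^k .
\end{equation}
\end{theorem}
\begin{IEEEproof}
See the appendix.
\end{IEEEproof}
The diversity results of \cite{DKSP} thus hold without their two assumptions. To leading order, the best relay to select from the positions is the one with the smallest $L_i$. Being near the source and being near the destination are equally useful.

\subsection{Capacity and the energy transfer gain}
Define the row vectors $\mathbf{v}=(a_0,b_1,\ldots,b_N)$ and $\mathbf{v}_i=(a_i,f_{i1},\ldots,f_{iN})$. A {\it schedule} is a finite list of steps $(\mathcal{S}_t,\mathbf{s}_t)$. Here $\mathcal{S}_t$ is a set of listening relays, and $\mathbf{s}_t=(s_{t,0},\ldots,s_{t,N})^T\in\mathbb{C}^{N+1}$ has $s_{t,i}=0$ for $i\in\mathcal{S}_t$. The list must satisfy
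\begin{equation}\label{eq:balance}
\sum_t|s_{t,0}|^2\leq1,\qquad \sum_t|s_{t,i}|^2\leq\eta\sum_{t:\,i\in\mathcal{S}_t}|\mathbf{v}_i\mathbf{s}_t|^2\quad(1\leq i\leq N).
\end{equation}
The {\it energy transfer gain} is
\begin{equation}
G=\sup\sum_t|\mathbf{v}\mathbf{s}_t|^2\in[0,\infty],
\end{equation}
where the supremum is over all schedules. It is the value of a semidefinite program in the $2^N$ matrices $\sum_{t:\mathcal{S}_t=\mathcal{S}}\mathbf{s}_t\mathbf{s}_t^H$. It is a measurable function of the coefficients, since bounding the length and the entries of the list expresses it as a countable supremum of upper semicontinuous functions.

\begin{lemma}\label{lem:G}
(a) $C\leq\log(1+PG)$.

(b) For every $\delta\in(0,1)$ there is a number $B\geq1$, depending only on $\delta$, with the following property. Suppose that $G>(1+\delta)\epsilon$, that $x_i\geq B\epsilon$ for every relay, and that $x_0\geq\delta\epsilon$ or $2^R-1\leq1/\delta$. Then $C\geq R$.
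\end{lemma}
\begin{IEEEproof}
See the appendix.
\end{IEEEproof}
Under the conditions of (b), the half-duplex constraint costs almost no time. The relays learn a small part of the message quickly, and the time given to each step is made proportional to the energy it delivers.

\begin{proposition}\label{prop:closed}
Suppose that there are no inter-relay links and $a_0\neq0$. Let $U=\sum_i\sqrt{\eta x_iy_i}$. Then
\begin{equation}\label{eq:closed}
\sqrt G=\tfrac12\big(U+\sqrt{U^2+4x_0}\big).
\end{equation}
In particular, $G<\epsilon$ if and only if $x_0+U\sqrt\epsilon<\epsilon$.
\end{proposition}
\begin{IEEEproof}
See the appendix.
\end{IEEEproof}
The optimal schedule in this case has two steps. All relays harvest, and then the relays and the source transmit in phase. The next lemma controls the realizations that Lemma \ref{lem:G} does not cover.

\begin{lemma}\label{lem:crude}
Let $x=x_0/\epsilon$, $\bar y_i=\min\{1,y_i\}$ and $u_i=x_i\bar y_i/\epsilon$. There is a number $B_0$, depending only on $N$ and $\eta$, such that $C<R$ implies
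\begin{align}
&x<1,\qquad xu_i\leq B_0,\qquad u_iu_j\leq B_0\quad(i\neq j),\label{eq:crude1}\\
&x^N\phi^{N-1}x_i\bar y_j\leq B_0\epsilon\quad\text{for $i,j$ in the same cluster}.\label{eq:crude2}
\end{align}
It also implies $u_i\leq B_02^R$.
\end{lemma}
\begin{IEEEproof}
See the appendix.
\end{IEEEproof}

\subsection{The minimal outage probability}
Choose one relay in each cluster as its root. Take $x>0$, $\mathbf{w}\in(0,\infty)^N$, and $\boldsymbol\sigma\in\mathbb{R}^N$ with $\sigma_r=0$ at every root $r$. Let $G(x,\mathbf{w},\boldsymbol\sigma)$ be the gain of the network that has the actual matrix $\mathbf{F}$, the actual phases of $a_0,a_i,b_i$, and the magnitudes
\[
|a_0|^2=x,\qquad |a_i|^2=e^{\sigma_i},\qquad |b_i|^2=w_ie^{-\sigma_i}.
\]
Let $\mathcal{V}$ be the Lebesgue measure, in dimension $2N+1-m$, of the set $\{G(x,\mathbf{w},\boldsymbol\sigma)<1\}$. Define
\begin{equation}\label{eq:K}
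\mathcal{K}=L_0\,\Ex\Big\{\mathcal{V}\prod_{i=1}^NL_i\Big\}.
\end{equation}

\begin{theorem}\label{thm:main}
For every $\alpha$, every geometry and every inter-relay graph, $0<\mathcal{K}<\infty$ and
\begin{equation}\label{eq:main}
\Pb^*=(\mathcal{K}+o(1))\,\epsilon^{N+1}\Big(\ln\frac1\epsilon\Big)^m\qquad\text{as }\epsilon\to0 .
\end{equation}
The convergence is uniform over all $R>0$ if $N\geq2$, and over bounded sets of $R$ if $N=1$. If there are no inter-relay links, then $m=N$ and
\begin{equation}\label{eq:Kclosed}
\mathcal{K}=\frac{2^N}{\eta^N(2N+1)!}\,L_0\,\Ex\Big\{\prod_{i=1}^NL_i\Big\}.
\end{equation}
\end{theorem}
\begin{IEEEproof}
See the appendix.
\end{IEEEproof}
The exponent $m$ has a simple explanation. A cluster fails when the product of its strongest incoming gain and its strongest outgoing gain is of order $\epsilon$. The fade can be divided between the two hops in any proportion, and this freedom contributes one logarithm per cluster.

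No protocol can therefore remove the logarithmic loss observed in \cite{DKSP}. When the relays are connected, however, the optimal order at a fixed rate is $\ln P/P^{N+1}$, against $(\ln P)^N/P^{N+1}$ for distributed beamforming. This advantage is asymptotic, and weak inter-relay links delay it to higher SNR. Since \eqref{eq:main} is uniform in $R$, it also covers growing rates.

\begin{corollary}
Let $N\geq2$ and $R=r\log P$ with $0<r<1$. As $P\to\infty$,
\[
\Pb^*\sim\mathcal{K}(1-r)^m(\ln P)^mP^{-(N+1)(1-r)} .
\]
\end{corollary}
\begin{IEEEproof}
Apply Theorem \ref{thm:main} with $\epsilon\sim P^{r-1}$.
\end{IEEEproof}
Half-duplex harvesting relays thus attain the tradeoff $(N+1)(1-r)$ of a transmitter with $N+1$ antennas. By Theorem \ref{thm:old}, distributed beamforming attains only $(N+1)(1-2r)$ for $r<1/2$.

\section{Energy Harvesting Relays in the Whole Plane}\label{sec:plane}
For a Poisson process in a disc, the unconditional outage probability is dominated by the event $N=0$. This effect of the boundary disappears when the relays form a Poisson process of intensity $\lambda$ in all of $\mathbb{R}^2$. In this section $\alpha>2$, the rate $R>0$ is fixed, and there are no inter-relay links. A protocol may use any finite set of relays, chosen with knowledge of all coefficients.

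\begin{theorem}\label{thm:plane}
As $P\to\infty$, the following hold.

(a) If $2<\alpha\leq4$, then $-\ln\Pb^*\asymp P^{4/(3\alpha-4)}$, and AF relaying attains this order.

(b) If $\alpha>4$, then
\begin{equation}\label{eq:plane}
-\ln\Pb^*\sim\Big(1-\frac2\alpha\Big)\Big(\frac2\alpha\Big)^{\frac2{\alpha-2}}\Big[\lambda\pi\,\Gamma\Big(1-\frac2\alpha\Big)\Gamma\Big(1+\frac1\alpha\Big)^2\Big]^{\frac\alpha{\alpha-2}}\Big(\frac\eta\epsilon\Big)^{\frac1{\alpha-2}},
\end{equation}
and relays that decode and forward suffice to attain it.
\end{theorem}
\begin{IEEEproof}
See the appendix.
\end{IEEEproof}
For $\alpha<4$, the relays that matter are too far from the source to decode, and Lemma \ref{lem:G}(a) is no longer tight. The converse then rests on the following bound.

\begin{lemma}\label{lem:genie}
Without inter-relay links, $C\leq\log(1+\mu)+\log(1+\Delta^2)$ for every $\mu>0$, where
\begin{equation}\label{eq:Delta}
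\Delta=\sqrt{Px_0}+\Big(\eta P\sum_ix_iy_i\Big)^{1/2}+P\sqrt{\frac{2\eta}\mu}\sum_ix_i\sqrt{y_i}.
\end{equation}
\end{lemma}
\begin{IEEEproof}
See the appendix.
\end{IEEEproof}
The next proposition provides three benchmarks for Theorem \ref{thm:plane}.

\begin{proposition}\label{prop:bench}
Let $\alpha>2$ and $P\to\infty$.

(a) The distributed beamforming scheme \eqref{eq:old}, using all relays, has $-\ln\Pb_{\rm out}\lesssim P^{1/(\alpha-1)}$.

(b) Any protocol in which a relay must decode the whole message before transmitting has $-\ln\Pb_{\rm out}\lesssim P^{2/\alpha}$.

(c) If each relay instead has its own supply of power $P$, then $-\ln\Pb^*\asymp P^{2/(\alpha-2)}$.
\end{proposition}
\begin{IEEEproof}
See the appendix.
\end{IEEEproof}
The scheme in (a) has a suboptimal order for every $\alpha>2$, and the protocols in (b) have a suboptimal order for $\alpha<4$. By (c), harvesting relays in the plane are less reliable than self-powered ones even in the order of the exponent.

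\section{Numerical Results}\label{sec:num}
The numbers in this section are evaluations of the formulas above, not simulations. Consider first $N$ relays without inter-relay links, at a fixed rate. By \eqref{eq:oldasy} and \eqref{eq:Kclosed}, distributed beamforming asymptotically needs
\[
\frac{2^R+1}2\left(\frac{(2N+1)!}{2^N(N+1)!}\right)^{\frac1{N+1}}
\]
times the power of an optimal protocol to reach the same outage probability. This factor does not depend on $\alpha$, $\eta$ or the geometry. For $R=1$ and $N=1,2,4,8$, it equals $2.6$, $4.1$, $6.3$ and $9.1$ dB. For relays in the whole plane, Table \ref{tab} lists the power of $P$ in $-\ln\Pb_{\rm out}$.

\begin{table}[ht]
\centering
\caption{Power of $P$ in the outage exponent for relays in the whole plane}\label{tab}
\begin{tabular}{lccc}
\hline
 & $\alpha=3$ & $\alpha=4$ & $\alpha=5$\\
\hline
Distributed beamforming of \cite{DKSP} (upper bound) & $1/2$ & $1/3$ & $1/4$\\
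Optimal protocol, harvesting relays & $4/5$ & $1/2$ & $1/3$\\
Optimal protocol, self-powered relays & $2$ & $1$ & $2/3$\\
\hline
\end{tabular}
\end{table}

\section{Conclusion}\label{sec:con}
We have found the exact leading term of the minimal outage probability with $N$ energy harvesting relays, for every path loss exponent and geometry. Harvesting costs no diversity, but it costs one logarithmic factor for each cluster of relays. In the whole plane it reduces the order of the outage exponent. Two constants remain undetermined: the one for a single relay when the rate grows without bound, and the one in Theorem \ref{thm:plane}(a). Our converses remain valid under peak power limits, finite batteries or partial channel knowledge, but we have not shown that they are then tight.

\begin{thebibliography}{99}
\bibitem{Varshney} L. R. Varshney, ``Transporting information and energy simultaneously,'' in \emph{Proc. IEEE ISIT}, 2008.
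\bibitem{Zhou} X. Zhou, R. Zhang, and C. K. Ho, ``Wireless information and power transfer: Architecture design and rate-energy tradeoff,'' \emph{IEEE Trans. Commun.}, vol. 61, no. 11, 2013.
\bibitem{Nasir} A. A. Nasir, X. Zhou, S. Durrani, and R. A. Kennedy, ``Relaying protocols for wireless energy harvesting and information processing,'' \emph{IEEE Trans. Wireless Commun.}, vol. 12, no. 7, 2013.
\bibitem{DKSP} Z. Ding, I. Krikidis, B. Sharif, and H. V. Poor, ``Wireless information and power transfer in cooperative networks with spatially random relays,'' \emph{IEEE Trans. Wireless Commun.}, vol. 13, no. 8, 2014; arXiv:1403.6164.
\bibitem{DingPoor} Z. Ding and H. V. Poor, ``Energy harvesting cooperative networks: Is the max-min criterion still diversity-optimal?'' arXiv:1403.0354.
\bibitem{Do} N. T. Do, D. B. da Costa, T. Q. Duong, V. N. Q. Bao, and B. An, ``Exploiting direct links in multiuser multirelay SWIPT cooperative networks with opportunistic scheduling,'' \emph{IEEE Trans. Wireless Commun.}, 2017.
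\bibitem{LiuYe} Y. Liu, Y. Ye, H. Ding, J. Shen, and H. Yang, ``Performance analysis in DF based cooperative SWIPT networks with direct link,'' arXiv:1902.10403.
\bibitem{Liu} Y. Liu, ``Wireless information and power transfer for multi-relay assisted cooperative communication,'' arXiv:1602.06698.
\bibitem{Krikidis} I. Krikidis, ``Relay selection in wireless powered cooperative networks with energy storage,'' arXiv:1509.05618.
\bibitem{Pawar} S. Pawar, A. S. Avestimehr, and D. N. C. Tse, ``Diversity-multiplexing tradeoff of the half-duplex relay channel,'' arXiv:0810.2133.
\bibitem{Dang} S. Dang, J. P. Coon, and G. Chen, ``Outage performance of two-hop OFDM systems with spatially random decode-and-forward relays,'' arXiv:1708.03297.
\bibitem{Gurakan} B. Gurakan, O. Ozel, J. Yang, and S. Ulukus, ``Energy cooperation in energy harvesting communications,'' \emph{IEEE Trans. Commun.}, vol. 61, no. 12, 2013.
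\bibitem{Ozel} O. Ozel and S. Ulukus, ``Achieving AWGN capacity under stochastic energy harvesting,'' \emph{IEEE Trans. Inf. Theory}, vol. 58, no. 10, 2012.
\bibitem{ADT} A. S. Avestimehr, S. N. Diggavi, and D. N. C. Tse, ``Wireless network information flow: A deterministic approach,'' \emph{IEEE Trans. Inf. Theory}, vol. 57, no. 4, 2011.
\bibitem{NNC} S. H. Lim, Y.-H. Kim, A. El Gamal, and S.-Y. Chung, ``Noisy network coding,'' \emph{IEEE Trans. Inf. Theory}, vol. 57, no. 5, 2011.
\bibitem{Rankov} B. Rankov and A. Wittneben, ``Spectral efficient protocols for half-duplex fading relay channels,'' \emph{IEEE J. Sel. Areas Commun.}, vol. 25, no. 2, 2007.
\bibitem{Niesen} U. Niesen and S. N. Diggavi, ``The approximate capacity of the Gaussian $N$-relay diamond network,'' \emph{IEEE Trans. Inf. Theory}, vol. 59, no. 2, 2013; arXiv:1008.3813.
\bibitem{BGT} N. H. Bingham, C. M. Goldie, and J. L. Teugels, \emph{Regular Variation}. Cambridge University Press, 1987.
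\end{thebibliography}

\appendix
Write $l_i=1+d_i^\alpha$ and $l_i'=1+c_i^\alpha$. Given the positions, $x_0$, $x_i$ and $y_i$ are independent exponential variables with rates $L_0$, $l_i$ and $l_i'$. The modified Bessel function $\mathrm{K}_0$ satisfies
\begin{equation}\label{eq:bessel}
\int_{-\infty}^\infty e^{-Ae^z-A'e^{-z}}dz=2\mathrm{K}_0(2\sqrt{AA'}),\qquad A,A'>0 .
\end{equation}
The function $2\mathrm{K}_0(2\sqrt z)$ is decreasing, is $\lesssim1+|\ln z|$ for all $z>0$, and equals $\ln(1/z)+O(1)$ as $z\to0$.

\medskip
\textsl{Proof of Theorem \ref{thm:old}:}
Condition on the positions and on $\mathcal{S}$, and let $z_i=y_i(x_i-\tilde\epsilon)^+$. By the memoryless property and \eqref{eq:bessel}, $z_i$ has an atom of mass $1-e^{-l_i\tilde\epsilon}=O(\tilde\epsilon)$ at zero, and the density $2L_ie^{-l_i\tilde\epsilon}\mathrm{K}_0(2\sqrt{L_iz})$ elsewhere. Hence the law of $z_i/\tilde\epsilon$ on $[0,1/\eta]$, divided by $\tilde\epsilon\ln(1/\tilde\epsilon)$, converges in total variation to $L_i$ times Lebesgue measure. Likewise, the law of $x_0/\tilde\epsilon$ on $[0,1]$, divided by $\tilde\epsilon$, converges to $L_0$ times Lebesgue measure. Both limits are uniform in the positions. In these variables, \eqref{eq:old} is a simplex of volume $1/(\eta^k(k+1)!)$. Taking the product of the measures and averaging gives \eqref{eq:oldasy}.\eop

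\textsl{Proof of Lemma \ref{lem:G}:}
(a) Let $V^n$ be the noiseless part of $Y^n$, and let $E$ be the event that no relay overspends. On $E$, the transmitted vectors divided by $\sqrt{nP}$, together with the sets of listening relays, form a schedule. Thus $\|V^n1_E\|^2\leq nPG$. Feeding the decoder with $V^n1_E+Z^n$ does not increase the error probability. The destination never transmits, so $Z^n$ is independent of the message and of $V^n1_E$. Fano's inequality and the Gaussian bound on entropy now give (a).

(b) If $x_0\geq\epsilon$, direct transmission suffices, so assume $x_0<\epsilon$. Put
\[
\beta=\delta/16,\qquad \nu=1+\beta Px_0,\qquad \chi=P\epsilon/\nu .
\]
Either alternative in the hypothesis gives $\chi\leq\chi_0=1/(\beta\delta)$. Also,
\begin{equation}\label{eq:Rsplit}
R=\log(1+P\epsilon)\leq\log\nu+\log(1+\chi).
\end{equation}
Choose $\kappa\in(0,\beta)$, and then $B\geq1$, so that for all $z\in(0,\chi_0]$,
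\begin{equation}\label{eq:choice}
\min\big\{(1-\kappa)\log(1+(1+\tfrac\delta2)z),\ \kappa\log(1+Bz)\big\}>(1+\kappa)\log(1+z).
\end{equation}
Such a $\kappa$ exists because $\log(1+(1+\frac\delta2)z)/\log(1+z)$ extends to a continuous function on $[0,\chi_0]$ that exceeds one. Such a $B$ exists because $((1+z)^{1+1/\kappa}-1)/z$ is bounded on $(0,\chi_0]$. Both depend only on $\delta$.

The message consists of a common part and two private parts, all coded with independent Gaussian codebooks.

{\it First phase.} For $\kappa n$ channel uses, the source sends the first private codeword with power $\beta P$, superposed on a common codeword with power $P/\nu$. The relays listen with $\theta=0$. At the destination the common codeword has power $Px_0/\nu<\chi$. Treating it as noise supports a private rate of at least $\log\nu-\log(1+\chi)$ per channel use of this phase. Since $x_i\geq x_0$, each relay also decodes the private codeword and cancels it. It then sees the common codeword with an SNR of at least $B\chi$.

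After this phase, the source spends the energy $\beta nP$ in one channel use. Relay $i$ thereby stores a reserve of $\eta\beta x_inP$.

{\it Second phase.} Fix a schedule with $e=\sum_te_t>(1+\delta)\epsilon$, where $e_t=|\mathbf{v}\mathbf{s}_t|^2$. Let $E_0=(1-4\beta)nP$. The remaining time is divided into $J$ rounds, each of which runs through the schedule once.

A step with $e_t>0$ occupies $n_t=(1-\kappa)ne_t/(Je)+O(1)$ channel uses. In it, the nodes send $\sqrt{E_0/(Jn_t)}\,\mathbf{s}_t$ times successive symbols of a unit power codeword for the common part. The source adds the second private codeword with power $\beta P$. A step with $e_t=0$ occupies one channel use, in which the nodes send $\sqrt{E_0/J}\,\mathbf{s}_t$. In every step, the relays in $\mathcal{S}_t$ listen with $\theta=1$.

We check the energy constraints, assuming that the relays have decoded correctly. All statements hold with probability tending to one, by the law of large numbers. The source spends at most $(1-\beta)nP+o(n)$. In each round, relay $i$ spends $(E_0/J)\sum_t|s_{t,i}|^2+o(n)$. By \eqref{eq:balance} it stores at least this amount, up to $o(n)$, because the independent private codeword only adds to the mean received energy. Fix $J$, independently of $n$, so large that every relay spends less than half of its reserve in one round. Then no relay overspends.

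By the choice of $n_t$, the common codeword reaches the destination with the same power $E_0e/((1-\kappa)n)+o(1)$ in all steps with $e_t>0$. Treating the private codeword as noise gives an SNR of at least $(1-4\beta)(1+\delta)\chi\geq(1+\frac\delta2)\chi$. After cancellation, the private codeword is decoded at rate $\log\nu$. The total rate is therefore at least
\[
\log\nu-\kappa\log(1+\chi)+\min\big\{\kappa\log(1+B\chi),\ (1-\kappa)\log(1+(1+\tfrac\delta2)\chi)\big\}.
\]
This exceeds $R$ by \eqref{eq:Rsplit} and \eqref{eq:choice}.\eop

\textsl{Proof of Proposition \ref{prop:closed}:}
Let $u=|a_0|$, let $q_i=\sqrt{\eta x_iy_i}$, and let $\gamma$ be the right side of \eqref{eq:closed}. Then $\gamma>U$ and $u^2=\gamma(\gamma-U)$. Relays with $q_i=0$ may be discarded.

For the lower bound, let the source spend the energy $p$ while all relays listen. Then let it spend $1-p$ while the relays send all their energy in phase with it. The delivered energy is $u^2p+(u\sqrt{1-p}+U\sqrt p)^2$. This is the quadratic form of
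\[
\begin{pmatrix}u^2+U^2&uU\\ uU&u^2\end{pmatrix}
\]
at the unit vector $(\sqrt p,\sqrt{1-p})$. Its maximum over $p$ is the largest eigenvalue, which is $\gamma^2$.

For the upper bound, take any schedule. Put $\xi_{t,i}=|s_{t,i}|/\sqrt{\eta x_i}$ and $U_t=\sum_{i\in\mathcal{S}_t}q_i$. We have
\[
\frac{u^2}{\gamma(\gamma-U_t)}+\frac{U-U_t}\gamma\leq\frac{\gamma-U}{\gamma-U_t}+\frac{U-U_t}{\gamma-U_t}=1 .
\]
The Cauchy--Schwarz inequality therefore gives
\[
|\mathbf{v}\mathbf{s}_t|^2\leq\Big(u|s_{t,0}|+\sum_{i\notin\mathcal{S}_t}q_i\xi_{t,i}\Big)^2\leq\gamma(\gamma-U_t)|s_{t,0}|^2+\gamma\sum_iq_i\xi_{t,i}^2 .
\]
By \eqref{eq:balance}, $\sum_t\xi_{t,i}^2\leq\sum_{t:i\in\mathcal{S}_t}|s_{t,0}|^2$. Summing over $t$ yields $G\leq\gamma^2$. Finally, $\gamma$ is the positive root of $z^2-Uz-x_0$, which gives the last claim.\eop

\textsl{Proof of Lemma \ref{lem:crude}:}
Direct transmission shows that $C<R$ implies $x<1$. Implicit constants in this proof depend only on $N$ and $\eta$.

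We use the following consequence of noisy network coding \cite[Theorem 1]{NNC}. Suppose that a Gaussian network with at most $N$ relays is shared equally in time among $k$ states, each of which specifies who transmits, with what power, and who listens. A cut is a set $\Omega$ of nodes that contains the source and not the destination. Let $\mathbf{H}_{\Omega,s}$ be the channel matrix in state $s$ from the transmitters in $\Omega$ to the listeners outside $\Omega$, with the powers absorbed. Then every rate below
\begin{equation}\label{eq:nnc}
\min_\Omega\frac1k\sum_{s=1}^k\log\det(\mathbf{I}+\mathbf{H}_{\Omega,s}\mathbf{H}_{\Omega,s}^H)-(2N+1)
\end{equation}
is achievable. To obtain this, take the state as the time sharing variable, independent Gaussian inputs, and quantization noise of unit variance. The added noise costs at most $N+1$ bits, and the quantization penalty is at most $N$ bits. Each determinant in \eqref{eq:nnc} is at least $1+|H|^2$ for any entry $H$ of the matrix.

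In both applications below, the batteries are charged first, in a bounded number of channel uses. The relays then listen with $\theta=0$ and use powers small enough not to overspend. Assume for now that $R\geq1$, so that $2^R\leq2P\epsilon$.

{\it One path.} Let $i$ and $j$ be in the same cluster, possibly with $i=j$. Take a simple path from the source to $i$, through the cluster to $j$, and on to the destination. It has $k$ edges, with $2\leq k\leq N+1$. The source spends a quarter of its energy to charge relay $i$. Each relay on the path except the last then spends half of its energy to charge the next one. The relay $h$ hops from $i$ is left with an energy $\gtrsim\phi^hx_inP$. Each edge of the path can thus be operated with an SNR $\gtrsim Pu$, where $u=\phi^{k-2}x_i\bar y_j$.

Use one state for each edge. In that state the edge is active, and the source also transmits with power $P/4$. The direct link crosses every cut in every state, and some edge of the path crosses every cut. Hence \eqref{eq:nnc} and $C<R$ give
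\[
(1+Px_0)^{k-1}(1+Pu)\lesssim2^{kR}\lesssim(P\epsilon)^k .
\]
It follows that $x^{k-1}u\lesssim\epsilon$. Since $x<1$, this proves \eqref{eq:crude2}. The case $i=j$, with $k=2$, gives $xu_i\lesssim1$ and $u_i\lesssim P\epsilon\leq2^R$.

{\it Two alternating relays.} Consider two relays, say $1$ and $2$. After one charging symbol, the source has the power $P_0\asymp P$ and relay $i$ has the power $P_i\asymp Px_i$. In state $i$, relay $i$ listens while the source and the other relay transmit.

We claim that for every cut the product of the two determinants is $\gtrsim(P\epsilon)^2u_1u_2$. If both relays are outside $\Omega$, use the two source-relay links. If both are inside, use the two relay-destination links. Suppose that only relay $1$ is inside; the remaining case is symmetric. The determinant in state $1$ is $1+P_0x_0$. In state $2$,
\[
\mathbf{H}_{\Omega,2}=\begin{pmatrix}a_2\sqrt{P_0}&f_{21}\sqrt{P_1}\\ a_0\sqrt{P_0}&b_1\sqrt{P_1}\end{pmatrix},
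\]
and the determinant is at least $1+P_1|f_{21}|^2+P_0P_1|a_2b_1-a_0f_{21}|^2$. The product is thus at least
\[
P_0P_1\big(|a_0f_{21}|^2+|a_2b_1-a_0f_{21}|^2\big)\geq\tfrac12P_0P_1x_2y_1\gtrsim(P\epsilon)^2u_1u_2 .
\]
This proves the claim. With \eqref{eq:nnc} and $C<R$, it gives $u_1u_2\lesssim1$.

Finally, let $R<1$. Transmitting during only a fraction $R$ of the block shows that $C(P)\geq R\,C(P/R)$, where the argument is the source power. An outage at rate $R$ and power $P$ thus implies an outage at rate $1$ and power $P/R$. The threshold for the latter is $R/P\in[\epsilon,\epsilon/\ln2]$, so the same bounds hold with a larger constant.\eop

\textsl{Proof of Theorem \ref{thm:main}:}
Let $\epsilon<1/e$, and put
\[
\Lambda=1+\ln(1/\phi)+|\ln x|+\sum_i|\ln w_i| .
\]
Implicit constants may depend on $N$, $\eta$, $\alpha$, $d$ and the support of the positions.

{\it Step 1: properties of $G$.} Multiplying $(a_0,b_1,\ldots,b_N)$ by $z>0$ multiplies $G$ by $z^2$. Replacing $(a_i,b_i)$ by $(za_i,b_i/z)$ for all relays of one cluster leaves $G$ unchanged. To see this, multiply the symbols of those relays by $z$ in any schedule. Passing all energy along a single path gives
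\begin{equation}\label{eq:Glow}
G\geq x_0,\qquad G\geq\eta x_iy_i,\qquad G\geq\eta^N\phi^{N-1}x_iy_j\quad\text{for $i,j$ in the same cluster}.
\end{equation}
Let $\mathbf{a}=(a_i)_{i\geq1}$ and $\mathbf{b}=(b_i)_{i\geq1}$. If $E_1$ is the total energy sent by the relays in a schedule, then \eqref{eq:balance} gives $\sqrt{E_1}\leq\sqrt\eta(\|\mathbf{a}\|+\|\mathbf{F}\|\sqrt{E_1})$. So if $\eta\|\mathbf{F}\|^2<1$,
\[
\sqrt G\leq|a_0|+\frac{\sqrt\eta\,\|\mathbf{a}\|\|\mathbf{b}\|}{1-\sqrt\eta\,\|\mathbf{F}\|}.
\]
In that case $G(x,\mathbf{w},\boldsymbol\sigma)<1$ whenever all $|\sigma_i|\leq1$ and $x,\mathbf{w}$ are small. By \eqref{eq:F}, $\mathcal{K}>0$.

{\it Step 2: the lower tail of $G$.} Condition on the positions, on $\mathbf{F}$ and on the phases. For relay $i$ in a cluster $\mathcal{A}$, substitute
\[
x_0=\epsilon x,\qquad x_i=e^{z_{\mathcal{A}}+\sigma_i},\qquad x_iy_i=\epsilon w_i ,
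\]
with $\sigma_r=0$ at the roots. Then $dx_i\,dy_i=\epsilon\,dw_i\,d\ln x_i$, and $G=\epsilon\,G(x,\mathbf{w},\boldsymbol\sigma)$ by Step 1. Integrating out each $z_{\mathcal{A}}$ with \eqref{eq:bessel} shows that the conditional probability of $G<\epsilon$ is
\begin{equation}\label{eq:tail}
\epsilon^{N+1}L_0\prod_iL_i\int_{G(x,\mathbf{w},\boldsymbol\sigma)<1}e^{-L_0\epsilon x}\prod_{\mathcal{A}}2\mathrm{K}_0\big(2\sqrt{\epsilon T_{\mathcal{A}}}\big)\,dx\,d\mathbf{w}\,d\boldsymbol\sigma,
\end{equation}
where
\[
T_{\mathcal{A}}=\Big(\sum_{i\in\mathcal{A}}l_ie^{\sigma_i}\Big)\Big(\sum_{i\in\mathcal{A}}l_i'w_ie^{-\sigma_i}\Big).
\]
The integrand divided by $(\ln\frac1\epsilon)^m$ tends to one pointwise. This ratio is also $\lesssim\Lambda^m$, because $T_{\mathcal{A}}\geq w_r$ for the root $r$ of $\mathcal{A}$.

By \eqref{eq:Glow}, the domain of integration has $x<1$ and $w_i<1/\eta$. For a relay $i$ with root $r\neq i$, both $w_re^{\sigma_i}$ and $w_ie^{-\sigma_i}$ are below $\eta^{-N}\phi^{1-N}$. This confines each of the $N-m$ free coordinates $\sigma_i$ to an interval of length $\lesssim\Lambda$. By \eqref{eq:F}, the integral of $\Lambda^N$ over $x<1$, $w_i<1/\eta$ has finite mean. Hence $\mathcal{K}<\infty$, and dominated convergence gives
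\begin{equation}\label{eq:Gtail}
\Pb(G<\epsilon)\sim\mathcal{K}\,\epsilon^{N+1}\Big(\ln\frac1\epsilon\Big)^m .
\end{equation}

{\it Step 3: the exceptional events.} Let $\xi_i=1-e^{-x_i}\leq x_i$ and $\zeta_i=1-e^{-y_i}\leq\bar y_i$. Given the positions and $\mathbf{F}$, these variables are independent, lie in $(0,1)$, and have densities bounded by $l_i$ and $l_i'$. In this step put $x=x_0/\epsilon$ and $w_i=\xi_i\zeta_i/\epsilon\leq u_i$. The conditional density of $(x,\mathbf{w},\ln\xi_1,\ldots,\ln\xi_N)$ is then $\lesssim\epsilon^{N+1}$.

If $C<R$, then by Lemma \ref{lem:crude} the point $(x,\mathbf{w})$ lies in
\[
\mathcal{W}=\{x<1,\ xw_i\leq B_0,\ w_iw_j\leq B_0\text{ for }i\neq j\}.
\]
For $N=1$ and $R\leq R_1$, we add the constraint $w_1\leq B_02^{R_1}$ to $\mathcal{W}$. We claim that
\begin{equation}\label{eq:W}
\Ex\Big\{\int_{\mathcal{W}}\Lambda^N\,dx\,d\mathbf{w}\Big\}<\infty .
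\end{equation}
On the part where all $w_i$ are bounded, this follows from \eqref{eq:F}. That settles $N=1$. If the largest $w_i$ equals $w\geq1$, the other $N$ coordinates are at most $B_0/w$. This part contributes at most a constant times
\[
\Ex\Big\{\int_1^\infty w^{-N}\big(1+\ln(1/\phi)+\ln w\big)^Ndw\Big\},
\]
which is finite for $N\geq2$. This proves \eqref{eq:W}.

Now fix $(x,\mathbf{w})$. For a root $r$ we have $\epsilon w_r<\xi_r<1$, so $\ln\xi_r$ lies in an interval of length $\lesssim\Lambda\ln\frac1\epsilon$. For another relay $i$ of the same cluster, \eqref{eq:crude2} bounds both $w_r\xi_i/\xi_r$ and $w_i\xi_r/\xi_i$ by $B_0x^{-N}\phi^{1-N}$. Given $\xi_r$, this confines $\ln\xi_i$ to an interval of length $\lesssim\Lambda$. Therefore
\begin{equation}\label{eq:bad1}
\Pb(C<R,\ x_0<\delta\epsilon)\lesssim\epsilon^{N+1}\Big(\ln\frac1\epsilon\Big)^m\,\Ex\Big\{\int_{\mathcal{W}\cap\{x<\delta\}}\Lambda^N\,dx\,d\mathbf{w}\Big\}.
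\end{equation}
If instead $x_i<B\epsilon$ for some relay $i$, take it as the root of its cluster in this count. Then $\epsilon w_i<\xi_i<B\epsilon$, and the interval for $\ln\xi_i$ has length at most $\ln B+|\ln w_i|$. One factor $\ln\frac1\epsilon$ disappears, and so
\begin{equation}\label{eq:bad2}
\Pb(C<R,\ x_i<B\epsilon)=O\Big((1+\ln B)\,\epsilon^{N+1}\Big(\ln\frac1\epsilon\Big)^{m-1}\Big).
\end{equation}

{\it Step 4: conclusion.} By Lemma \ref{lem:G}, for every $\delta\in(0,1)$ and the corresponding $B$,
\[
\Pb(G<\epsilon)\leq\Pb^*\leq\Pb(G<(1+2\delta)\epsilon)+\Pb(C<R,\ x_0<\delta\epsilon)+\sum_i\Pb(C<R,\ x_i<B\epsilon).
\]
Divide by $\epsilon^{N+1}(\ln\frac1\epsilon)^m$ and use \eqref{eq:Gtail}, \eqref{eq:bad1} and \eqref{eq:bad2}. Let $\epsilon\to0$ and then $\delta\to0$. The expectation in \eqref{eq:bad1} tends to zero by \eqref{eq:W}, and \eqref{eq:main} follows. The bounds depend on $P$ and $R$ only through $\epsilon$, and through $R_1$ when $N=1$. This gives the stated uniformity.

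Without inter-relay links, Proposition \ref{prop:closed} shows that $\mathcal{V}$ is the volume of $\{x+\sum_i\sqrt{\eta w_i}<1\}$. By Dirichlet's integral,
\[
\mathcal{V}=\eta^{-N}\int_0^1\frac{2^N(1-x)^{2N}}{(2N)!}\,dx=\frac{2^N}{\eta^N(2N+1)!},
\]
which is \eqref{eq:Kclosed}.\eop

\textsl{Proof of Lemma \ref{lem:genie}:}
Let $M$ be the message. Relay $i$ stores at most $\eta nPx_i$. Replace its output $X_i^n$ by zero whenever $\|X_i^n\|^2$ exceeds this amount. This affects only blocks that are already errors. The outputs remain conditionally independent given $M$. Let $\bar X_i=\Ex\{X_i^n\mid M\}$.

Give the destination the additional observation $W=\sqrt{\mu/P}\,X_0^n+Z'$, where $Z'$ is independent standard noise. Let $k_i=\lfloor\mu/(Px_i)\rfloor$. If $k_i\geq1$, the destination can simulate $k_i$ copies of relay $i$ that are independent given $M$, as follows.
\begin{enumerate}
\item Scale $W$ and add noise to obtain $\sqrt{k_i}\,a_iX_0^n$ plus standard noise.
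\item Append $k_i-1$ independent standard noise vectors, and apply a unitary matrix whose first column has all entries $k_i^{-1/2}$. This gives $k_i$ copies of $a_iX_0^n$ with independent standard noises.
\item Run the relay on each copy. When it listens with coefficient $\theta$, scale the current symbol by $\sqrt{1-\theta}$ and add noise of variance $\theta$.
\end{enumerate}
Let $\hat X_i$ be the average of the $k_i$ simulated outputs. Since $k_i\geq\mu/(2Px_i)$,
\[
\Ex\|\hat X_i-\bar X_i\|^2\leq\frac{\eta nPx_i}{k_i}\leq\frac{2\eta nP^2x_i^2}\mu .
\]
If $k_i=0$, then $Px_i>\mu$, and the final bound holds with $\hat X_i=0$.

Conditional independence gives $\Ex\|\sum_ib_i(X_i^n-\bar X_i)\|^2\leq\eta nP\sum_ix_iy_i$. By Minkowski's inequality,
\[
\Ex\Big\|a_0X_0^n+\sum_ib_i(X_i^n-\hat X_i)\Big\|^2\leq n\Delta^2 .
\]
Let $T$ consist of $W$ and all the simulation randomness. Then $I(M;T)=I(M;W)\leq n\log(1+\mu)$. Each $\hat X_i$ is a function of $T$, so
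\[
I(M;Y^n\mid T)\leq h\Big(Y^n-\sum_ib_i\hat X_i\Big)-h(Z^n)\leq n\log(1+\Delta^2).
\]
The lemma follows from $I(M;Y^n)\leq I(M;T)+I(M;Y^n\mid T)$ and Fano's inequality.\eop

\textsl{Proof of Theorem \ref{thm:plane}:}
(a) Let $r=AP^{2/(3\alpha-4)}$, where $A$ is a constant. Implicit constants in this part do not depend on $A$, and $P$ is taken large after $A$ is fixed.

For the converse, the disc of radius $r$ around the source contains no relay with probability $e^{-\lambda\pi r^2}$. Given this event, Campbell's formula yields
\[
\Ex\Big\{P\sum_ix_i\sqrt{y_i}\Big\}\lesssim Pr^{2-3\alpha/2}=A^{2-3\alpha/2},\qquad \Ex\Big\{P\sum_ix_iy_i\Big\}\lesssim Pr^{2-2\alpha}\to0 .
\]
Take $\mu=2^{R/2}-1$ and $A$ large. By Markov's inequality, with conditional probability at least $1/2$, each of the last two terms of \eqref{eq:Delta} is below $\sqrt\mu/3$. Independently, the first term is below $\sqrt\mu/3$ with probability $\gtrsim1/P$. When all three bounds hold, Lemma \ref{lem:genie} gives $C<R$. Thus $\Pb^*\gtrsim P^{-1}e^{-\lambda\pi r^2}$.

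For achievability, call a relay good if $r\leq d_i\leq2r$ and $|h_i|^2,|g_i|^2\in[1,2]$. The number of good relays is Poisson with mean $\asymp r^2$. Let $k$ be half of this mean, rounded up. Fewer than $k$ relays are good with probability $e^{-\Theta(r^2)}$. Otherwise, use $k$ good relays. All of them have $x_i\asymp y_i\asymp r^{-\alpha}$.

In the first half of the block, the source sends a Gaussian codeword of power $P$, and the relays listen with $\theta=1/2$. In the second half, relay $i$ resends its observation multiplied by $\beta_i$. We take $|\beta_i|^2=\eta Px_i/(4+2Px_i)$, and choose the phase so that $a_i\beta_ib_i>0$. By the law of large numbers, each relay spends about half of what it has stored.

Put $\rho=Pr^{-\alpha}$. Then $|\beta_ib_i|^2\asymp z$, where $z=r^{-\alpha}\rho/(1+\rho)$, and the SNR at the destination is
\begin{equation}\label{eq:AF}
\frac{\big(\sum_i|\beta_ib_i|\sqrt{Px_i/2}\big)^2}{1+\sum_i|\beta_ib_i|^2}\asymp\frac{k^2\rho z}{1+kz}.
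\end{equation}
Here $kz\lesssim r^{2-\alpha}\to0$, so \eqref{eq:AF} is of order $r^{4-\alpha}\rho^2/(1+\rho)=A^{4-3\alpha}/(1+\rho)$. Since $\alpha\leq4$, we have $\rho\leq A^{-\alpha}$ for $P\geq1$. For $A\leq1$ the SNR is therefore $\gtrsim A^{4-2\alpha}$. It exceeds $2^{2R}-1$ when $A$ is small enough, and then $\Pb^*\leq e^{-\Theta(r^2)}$.

(b) Let $p=2/\alpha$. For $B\geq0$, define
\[
U_B=\sum_i\sqrt{\eta x_iy_i}\;1\{x_i\geq B\epsilon\}.
\]
Let $l(w)$ be the path loss from the source to $w\in\mathbb{R}^2$, and let $L(w)$ be its product with the path loss from $w$ to the destination. The Laplace functional of the Poisson process gives
\[
\Psi_B(s):=-\ln\Ex\{e^{-sU_B}\}=\lambda\int_{\mathbb{R}^2}\Ex\Big\{1-\exp\Big(-\frac{s\sqrt\eta\,|hg|}{\sqrt{L(w)}}\,1\{|h|^2\geq B\epsilon\,l(w)\}\Big)\Big\}\,dw,
\]
where $h$ and $g$ are independent $\mathcal{CN}(0,1)$ variables. Substitute $w=s^{1/\alpha}v$, and let $s\to\infty$ with $\epsilon s\to0$. Then $s/\sqrt{L(w)}\to|v|^{-\alpha}$, and the indicator tends to one almost surely. For large $s$, the expectation is $\lesssim\min\{1,|v|^{-\alpha}\}$. Dominated convergence gives $\Psi_B(s)\sim\kappa_0s^p$, where
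\[
\kappa_0=\lambda\int_{\mathbb{R}^2}\Ex\big\{1-e^{-\sqrt\eta|hg||v|^{-\alpha}}\big\}\,dv=\lambda\pi\eta^{1/\alpha}\,\Gamma(1-p)\,\Gamma(1+1/\alpha)^2 .
\]
For $B=0$, the condition $\epsilon s\to0$ is not needed. Define
\[
\Phi(u)=(1-p)\,p^{\frac p{1-p}}\,\kappa_0^{\frac1{1-p}}\,u^{-\frac p{1-p}}.
\]
The right side of \eqref{eq:plane} is $\Phi(\sqrt\epsilon)$.

We use de Bruijn's Tauberian theorem \cite[Theorem 4.12.9]{BGT}. It states that if $U\geq0$ has $-\ln\Ex\{e^{-sU}\}\sim\kappa_0s^p$ as $s\to\infty$, with $0<p<1$, then $-\ln\Pb(U\leq u)\sim\Phi(u)$ as $u\to0$. By Lemma \ref{lem:G}(a) and Proposition \ref{prop:closed}, an outage occurs if $x_0<\delta\epsilon$ and $U_0\leq(1-\delta)\sqrt\epsilon$. These events are independent, and the first has probability $\asymp\delta\epsilon$. Hence
\[
-\ln\Pb^*\leq(1+o(1))\,\Phi\big((1-\delta)\sqrt\epsilon\big).
\]

For the other direction, take $\delta\in(0,1)$ with $2^R-1\leq1/\delta$, and let $B$ be given by Lemma \ref{lem:G}(b). Use only the relays with $x_i\geq B\epsilon$, which are almost surely finite in number. Their energy transfer gain is at least $U_B^2$, so an outage requires $U_B\leq u:=\sqrt{(1+\delta)\epsilon}$. Put $s=(p\kappa_0/u)^{1/(1-p)}$. Then $s\asymp\epsilon^{-\alpha/(2\alpha-4)}$, and $\epsilon s\to0$ because $\alpha>4$. The Chernoff bound gives
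\[
-\ln\Pb^*\geq\Psi_B(s)-su=(1+o(1))\,\Phi(u).
\]
Letting $\delta\to0$ in both bounds proves \eqref{eq:plane}.\eop

\textsl{Proof of Proposition \ref{prop:bench}:}
(a) The event \eqref{eq:old} occurs if $x_0<\tilde\epsilon/2$ and $\eta\sum_ix_iy_i\leq\tilde\epsilon/2$. The substitution $w=s^{1/(2\alpha)}v$ shows, as above, that the Laplace exponent of $\sum_ix_iy_i$ is asymptotic to a constant times $s^{1/\alpha}$. De Bruijn's theorem with $p=1/\alpha$ gives the claim.

(b) A relay with $x_i<\epsilon$ cannot decode at rate $R$. All relays have this property with probability
\[
\exp\Big(-\lambda\int_{\mathbb{R}^2}e^{-\epsilon(1+|w|^\alpha)}dw\Big)=e^{-\Theta(P^{2/\alpha})}.
\]
Independently, $x_0<\epsilon$ with probability $\asymp1/P$. Together these events cause an outage.

(c) Let $r=AP^{1/(\alpha-2)}$. The cut around the source gives $C\leq\log(1+Px_0+P\sum_ix_i)$. If no relay is within distance $r$ of the source, the conditional mean of $P\sum_ix_i$ is $\lesssim A^{2-\alpha}$. For large $A$, Markov's inequality gives $\Pb^*\gtrsim P^{-1}e^{-\lambda\pi r^2}$.

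For achievability, use the AF scheme from the proof of Theorem \ref{thm:plane}(a) with $|\beta_i|^2=P/(2+Px_i)$. Now $\rho\to0$ and $z\asymp\rho$. The SNR in \eqref{eq:AF} is of order $(k\rho)^2/(1+k\rho)$, where $k\rho\asymp A^{2-\alpha}$. It exceeds $2^{2R}-1$ for small $A$, and so $\Pb^*\leq e^{-\Theta(r^2)}$.\eop

\end{document}
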